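\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bu}{\bar u}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dn}{\partial_{\mathbf{n}}}

\title[Sharp a priori estimates for sign-changing solutions]{Sharp a priori estimates for sign-changing solutions of critical elliptic equations without a bound on the total energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider critical equations of Schr\"odinger-Yamabe type on a closed locally conformally flat manifold of dimension $n\ge7$, with a potential below the geometric one. We show that the supremum of any solution is bounded by a double exponential of the energy of its negative part alone. In particular, solutions whose negative parts are bounded in the critical Lebesgue space form a compact set. We determine the optimal constant in the double exponential, and show that the critical norm cannot be replaced by a subcritical or weak one. We also obtain the optimal quantitative form of the Devillanova-Solimini compactness theorem for the Br\'ezis-Nirenberg problem.
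\end{abstract}

\maketitle

\section{Introduction and statement of the results}

\subsection{A priori estimates in terms of the negative part}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n$ and scalar curvature $S_g$, and let $h\in C^1(M)$. This paper is about the solutions $u\in C^2(M)$, of arbitrary sign, of
\begin{equation}\label{eq}
\triangle_g u+hu=|u|^{2^*-2}u,
\end{equation}
where $\triangle_g=-\mathrm{div}_g\nabla$ and $2^*=\frac{2n}{n-2}$. We write $u_\pm=\max(\pm u,0)$ and $c_n=\frac{n-2}{4(n-1)}$, and we call $\int|u|^{2^*}$ the energy of $u$.

When $h<c_nS_g$ the positive solutions of \eqref{eq} are uniformly bounded, by Li-Zhu \cite{LiZhu} and Druet \cite{Druet}. Sign-changing solutions need not be, and the basic question is what must be controlled to recover compactness. Two answers are known, both for $n\ge7$.

The first is to bound the whole energy. This goes back to Devillanova-Solimini \cite{DS} for the Br\'ezis-Nirenberg problem and to V\'etois \cite{Vetois} for locally conformally flat manifolds. Premoselli \cite{Premoselli} then gave a pointwise description of all blowing-up sequences of bounded energy. It led to the compactness theorem of Premoselli-V\'etois \cite{PV2} for $h\neq c_nS_g$, and to that of Carletti-Premoselli \cite{CP} in domains. These proofs start from Struwe's decomposition \cite{Struwe} into a fixed number of bubbles. They need the energy bound, a limitation stressed in \cite{CP}, and they do not say how the resulting estimate depends on it.

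The second answer, due to Premoselli-V\'etois \cite{PV1} and valid on any closed manifold, is to bound $u_-$ in $L^\infty(M)$. No energy bound is then needed. However, the hypothesis forbids negative and sign-changing bubbles from the outset.

Our main result allows bubbles of any sign and profile, and assumes nothing on the total energy. Let $K_n$ be the best constant in the Sobolev inequality $\|\vp\|_{L^{2^*}(\R^n)}\le K_n\|\nabla\vp\|_{L^2(\R^n)}$, so that the standard bubble has energy $K_n^{-n}$. For $n\ge7$ we let
\[
\gamma_n=K_n^{\,n}\,\ln\frac{n-2}{n-6}.
\]

\begin{theo}\label{main}
Let $(M,g)$ be a closed locally conformally flat manifold of dimension $n\ge7$, and let $h\in C^1(M)$ satisfy $h<c_nS_g$. For every $\eta>0$ there exists $C>0$ such that every solution $u$ of \eqref{eq} satisfies
\begin{equation}\label{mainest}
\ln\ln\big(3+\|u\|_{L^\infty(M)}\big)\le(2\gamma_n+\eta)\int_M u_-^{2^*}dv_g+C.
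\end{equation}
The same $C$ works for all potentials in a $C^1$ neighbourhood of $h$.
\end{theo}

Changing $u$ into $-u$, one may use whichever of $u_+$ and $u_-$ has less energy. Elliptic regularity then gives:

\begin{corol}\label{compact}
Let $(M,g)$ and $h$ be as in Theorem \ref{main}, let $h_\alpha\to h$ in $C^1(M)$, and let $u_\alpha$ solve \eqref{eq} with potential $h_\alpha$. If $((u_\alpha)_-)_\alpha$ is bounded in $L^{2^*}(M)$, then a subsequence of $(u_\alpha)_\alpha$ converges in $C^2(M)$.
\end{corol}

In this setting Corollary \ref{compact} contains both answers above, as well as the result for positive solutions. It shows that the energy of $u_+$ is controlled by that of $u_-$. This fails for the Yamabe equation on the sphere, by the examples of del Pino-Musso-Pacard-Pistoia \cite{DMPP}.

Both the constant and the norm in \eqref{mainest} are optimal.

\begin{theo}\label{sharp}
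Let $(M,g)$ be the real projective space of dimension $n\ge7$ and curvature $1$, let $x_0\in M$, and let $h<c_nS_g$ be a constant. There exist solutions $u_\alpha$ of \eqref{eq} with $\|u_\alpha\|_{L^\infty(M)}\to+\infty$ such that
\[
\frac{\ln\ln\|u_\alpha\|_{L^\infty(M)}}{\int_M(u_\alpha)_-^{2^*}dv_g}\to2\gamma_n
\qquad\text{and}\qquad|u_\alpha|\le C\,d_g(x_0,\cdot)^{-\frac{n-2}2}.
\]
In particular $(u_\alpha)_\alpha$ is bounded in the weak space $L^{2^*,\infty}(M)$ and in $L^s(M)$ for all $s<2^*$.
\end{theo}

When $h>c_nS_g$ no one-sided estimate can hold in general, since Chen-Wei-Yan \cite{CWY} constructed unbounded sequences of positive solutions. Our method still gives an explicit estimate in terms of the total energy, also in the presence of a boundary.

\begin{theo}\label{twosided}
Let $n\ge7$, and consider one of the following problems.
\begin{enumerate}
\item[(a)] Equation \eqref{eq} on a closed locally conformally flat manifold, where $h-c_nS_g$ does not vanish. Let $\gamma=\gamma_n$.
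\item[(b)] The same equation, where $0$ is only assumed to be a regular value of $h-c_nS_g$. Let $\gamma=K_n^{\,n}\ln\frac n{n-6}$.
\item[(c)] Equation \eqref{eq} in a smooth bounded domain $\Omega\subset\R^n$ with $u=0$ on $\partial\Omega$, where $h\in C^1(\overline\Omega)$ does not vanish. Let $\gamma=\gamma_n$.
\end{enumerate}
For every $\eta>0$ there exists $C>0$ such that every solution satisfies
\[
\ln\ln\big(3+\|u\|_{L^\infty}\big)\le(\gamma+\eta)\int|u|^{2^*}+C.
\]
The constant $\gamma_n$ cannot be lowered in \emph{(a)} or in \emph{(c)}.
\end{theo}

Parts (a) and (c) are the sharp quantitative forms of the second-order compactness results of \cite{DS,Vetois,PV2,CP}. Part (b) gives compactness at every energy level for an open and dense set of potentials.

The restriction $n\ge7$ is needed in view of the examples in \cite{PV1,PV2}. Two cases are not treated here. We do not consider metrics with nonzero Weyl tensor, for which Premoselli-Robert \cite{PR} found an additional term in the balancing condition of a nodal bubble. We also do not prove the one-sided estimate up to a Dirichlet boundary. In the interior it follows from Theorem \ref{local} below.

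\subsection{Strategy of proof and organisation of the paper}

Since the number of bubbles is unbounded, we use no bubble decomposition. The relevant quantity is the \emph{charge} $\int|u|^{2^*-1}$, which for a bubble is comparable to the inverse of its height.

Section \ref{prelim} contains the tools. The main one is Proposition \ref{gap}. It finds a level $\delta$, of controlled size, above which the charge of $u_-$ is smaller than a prescribed power of $1/\delta$.

In Section \ref{blowup} we find a sphere around a blow-up point on which $u$ is either $O(\delta)$ or almost a positive constant. We use moving spheres with an auxiliary function, a technique of Chen-Lin \cite{ChenLin} and Li-Zhang \cite{LiZhang} (see also Zhang \cite{Zhang}). Here the term $c_nS_g-h$ absorbs the error caused by $u_-$. We also use Schoen's argument on the sign of the regular part at a pole, as in \cite{LiZhu}.

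In Section \ref{comparison} we compare $u$ with the small solution that has the same values on this sphere. Applying a Pohozaev identity on a well-chosen sphere is the idea of \cite{DS}. We apply it to the difference of the two solutions, where convexity gives the positive bubbles a favourable sign, whatever their number.

Section \ref{optimal} proves optimality with radial towers of bubbles. The exponent $\frac{n-2}{n-6}$ is known from the towers of fixed height built by Iacopetti-Vaira \cite{IV} and Premoselli \cite{Towers}.

\section{Preliminary material}\label{prelim}

\subsection{Notation and reduction to a local estimate}

From now on $n\ge7$, $\triangle=-\sum_i\partial_i^2$, $B_r=B(0,r)\subset\R^n$, and $\nn$ denotes an outer unit normal. We let
\[
\nu=\frac{n-2}2>2,\qquad p=2^*-1=1+\frac2\nu<2,\qquad\kappa=\frac\nu{\nu-2}=\frac{n-2}{n-6},
\]
$f(s)=|s|^{p-1}s$ and $F(s)=|s|^{2^*}/2^*$. We fix $A\ge1$ and consider
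\begin{equation}\label{loc}
\triangle u=f(u)+au,
\end{equation}
where $a$ is Lipschitz with $|a|\le A$ and $|\nabla a|\le A$. The notation $X\lesssim Y$ means $X\le CY$ with $C$ independent of the solution, or of the index $\alpha$ when we work with sequences.

\begin{theo}\label{local}
For every $\eta>0$ there exists $C=C(n,A,\eta)$ such that, if $a\ge1/A$ and $u\in C^2(B_2)$ solves \eqref{loc} in $B_2$, then
\[
\ln\ln(3+|u(0)|)\le(2\gamma_n+\eta)\int_{B_2}u_-^{2^*}dx+C.
\]
\end{theo}

This implies Theorem \ref{main}. Indeed, take finitely many charts onto $B_3$ in which $g=\vp^{4/(n-2)}|dx|^2$, with $\vp$ smooth and positive on $\overline{B_3}$, and such that the preimages of $B_1$ cover $M$. Then $\vp u$ solves \eqref{loc} with $a=\vp^{p-1}(c_nS_g-h)$, and the energy of the negative part is unchanged. It remains to apply Theorem \ref{local} at each point of $B_1$.

We use the following classical facts.

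\smallskip
\noindent\textbf{(F1)} If $u$ solves \eqref{loc}, then by Kato's inequality $w=u_-$ and $w=|u|$ satisfy weakly
\begin{equation}\label{sub}
w\ge0,\qquad\triangle w\le w^p+Aw.
\end{equation}
By Moser's iteration there is $\ve_0>0$ with the following property. If $w$ is locally Lipschitz, satisfies \eqref{sub} in $B(x,r)$ with $r\le1$, and $\int_{B(x,r)}w^{2^*}\le\ve_0$, then
\[
\sup_{B(x,r/2)}w\lesssim r^{-n}\int_{B(x,r)}w\lesssim r^{-\nu}\|w\|_{L^{2^*}(B(x,r))}.
\]

\noindent\textbf{(F2)} The Newtonian potential $z$ of a nonnegative function of integral $Q$ satisfies $|\{z>t\}|\lesssim(Q/t)^{\frac n{n-2}}$ and $\int_{B_r}z\lesssim Qr^2$. Since $p-\frac n{n-2}=\frac1\nu$, the layer-cake formula gives
\begin{equation}\label{weak}
\int_{\R^n}\min(z,\tau)^p\lesssim Q\,(\tau Q)^{1/\nu}\qquad\text{for all }\tau>0.
\end{equation}

\noindent\textbf{(F3)} (Pohozaev's identity.) If $u$ solves \eqref{loc} near $\overline{B(y,t)}$, then
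\begin{equation}\label{poho}
\begin{aligned}
&\int_{\partial B(y,t)}\Big(t(\dn u)^2-\frac t2|\nabla u|^2+\nu u\,\dn u+tF(u)+\frac t2au^2\Big)\\
&\qquad=\int_{B(y,t)}\Big(a+\frac12(x-y)\cdot\nabla a\Big)u^2.
\end{aligned}
\end{equation}

\noindent\textbf{(F4)} (Caffarelli-Gidas-Spruck \cite{CGS}.) Up to translation and scaling, the only positive $C^2$ solution of $\triangle u=u^p$ in $\R^n$ is
\[
U_0(y)=\big(1+|y|^2/\lambda_0^2\big)^{-\nu},\qquad\lambda_0^2=n(n-2).
\]
A positive solution in $\R^n\setminus\{0\}$ either extends smoothly to $\R^n$ or is a radial Fowler solution. In the second case the left-hand side of \eqref{poho}, with $y=0$ and $a=0$, is negative.

\subsection{Comparing two solutions}

The next inequality replaces the usual lower bound on the $L^2$ norm of a bubble. It involves no energy bound.

\begin{lemme}\label{charge}
Let $D\subset B_R$ be a smooth domain, and let $w\ge0$ be Lipschitz in $\overline D$ and vanish on $\partial D$. Assume that $\triangle w\le C_1w^p+R^{-2}w$ in $D$, and let $Q=\int_Dw^p$. Then
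\[
\int_Dw\lesssim R^2Q\qquad\text{and}\qquad Q^{2/\nu}\lesssim\int_Dw^2,
\]
with constants depending only on $n$ and $C_1$.
\end{lemme}

\begin{proof}
The Green function of $D$ has integral at most $R^2/2n$ in each variable, which gives the first inequality. Hence $w$ lies below a Newtonian potential of mass $\lesssim Q$. Splitting $D$ according to whether $w\le\tau$, and using \eqref{weak} and $p<2$, we get
\[
Q\le CQ(\tau Q)^{1/\nu}+\tau^{p-2}\int_Dw^2.
\]
If $Q>0$, take $\tau=c/Q$ with $c$ small. This gives $Q^{p-1}\lesssim\int_Dw^2$.
\end{proof}

\begin{lemme}\label{diff}
Let $D\subset B_R$ be a smooth domain, and let $u,\bu\in C^2(\overline D)$ solve \eqref{loc} and agree on $\partial D$. For $\sigma\in\R$ and $e\in\R^n$, let
\[
v=u-\bu,\quad N=f(u)-f(\bu)-f'(\bu)v,\quad X=\sigma x+e,\quad\chi=\sigma\nu\bu+X\cdot\nabla\bu.
\]
Then
\begin{equation}\label{identity}
\int_D\Big(\sigma a+\frac12X\cdot\nabla a\Big)v^2+\int_D\chi N=\frac12\int_{\partial D}(\dn v)^2\,X\cdot\nn.
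\end{equation}
If $R^2(1+\|\bu\|_\infty^{p-1})$ is small enough, depending on $n$ and $A$, and $Q=\int_D|v|^p$, then
\begin{equation}\label{three}
\int_{\partial D}|\dn v|\le2\int_D|N|\lesssim Q,\qquad\int_D|v|\lesssim R^2Q,\qquad Q^{2/\nu}\lesssim\int_Dv^2.
\end{equation}
\end{lemme}

\begin{proof}
Let $G(x,s)=F(\bu+s)-F(\bu)-f(\bu)s+\frac a2s^2$. Then $\triangle v=\partial_sG(x,v)$, and $v=0$ on $\partial D$. Multiplying by $X\cdot\nabla v+\sigma\nu v$ gives
\[
\frac12\int_{\partial D}(\dn v)^2X\cdot\nn=\int_D\Big(\sigma\big(nG-\nu v\,\partial_sG\big)+X\cdot\nabla_xG\Big).
\]
We have $\nabla_xG=N\nabla\bu+\frac12v^2\nabla a$. Since $nF(s)=\nu sf(s)$ and $n-\nu=\nu p$, we also have $nG-\nu v\,\partial_sG=\nu\bu N+av^2$. This proves \eqref{identity}.

Since $f'$ is H\"older continuous of exponent $p-1$ on $\R$, we have $|N|\lesssim|v|^p$. Moreover
\[
\triangle v=(f'(\bu)+a)v+N\qquad\text{and}\qquad\int_D|v|\le\frac{R^2}{2n}\int_D|\triangle v|,
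\]
so that $\int_D|\triangle v|\le2\int_D|N|$. Splitting $\triangle v$ into its positive and negative parts shows that $\int_{\partial D}|\dn v|\le\int_D|\triangle v|$. The last two inequalities in \eqref{three} follow from Lemma \ref{charge} applied to $|v|$.
\end{proof}

The function $\bu$ will be obtained as follows. Let $D=\ell D'$, where $D'$ is a fixed smooth bounded domain or runs through a smoothly convergent sequence of such domains. Let $u\in C^{2,1/2}(\overline D)$ satisfy $\|u(\ell\,\cdot)\|_{C^2(\partial D')}\le m$. The harmonic extension $H$ of these boundary values satisfies $\|H\|_{C^1(\overline{D'})}\lesssim m$. If $\ell$ and $\ell^\nu m$ are small, the contraction principle in $C^0$ and elliptic estimates give a solution $\bu\in C^2(\overline D)$ of \eqref{loc} with $\bu=u$ on $\partial D$ and
\begin{equation}\label{small}
\|\bu(\ell\,\cdot)-H\|_{C^1(\overline{D'})}\lesssim\big((\ell^\nu m)^{p-1}+\ell^2\big)m.
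\end{equation}
We call it the \emph{small solution} associated with $u$ in $D$.

\subsection{A gap in the levels of a subsolution}

\begin{prop}\label{gap}
Let $k>1$, $\eta>0$ and $\Gamma_\alpha\to+\infty$. Let $w_\alpha$ be locally Lipschitz functions satisfying \eqref{sub} in $B_2$, with $\Lambda_\alpha=\int_{B_2}w_\alpha^{2^*}<+\infty$. For large $\alpha$ there exist $\delta_\alpha>1$ and the Newtonian potential $z_\alpha$ of a bounded, nonnegative, compactly supported function such that
\begin{equation}\label{gap1}
1+\Lambda_\alpha=o(\ln\delta_\alpha),\qquad\ln\ln\delta_\alpha\le(K_n^{\,n}\ln k+\eta)\Lambda_\alpha+\Gamma_\alpha,
\end{equation}
and
\begin{equation}\label{gap2}
w_\alpha\le\delta_\alpha+z_\alpha\ \text{ and }\ \triangle z_\alpha=2w_\alpha^p\mathbf 1_{\{w_\alpha>\delta_\alpha\}}\ \text{ in }B_1,\qquad\int_{\R^n}\triangle z_\alpha\le\delta_\alpha^{-k}.
\end{equation}
\end{prop}

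\begin{proof}
We omit the index $\alpha$. Let $J=e^{\Gamma/4}\to+\infty$ and $T=J^2(1+\Lambda)$. Fix $k'>k$ with $K_n^{\,n}\ln k'\le K_n^{\,n}\ln k+\eta/2$.

Divide $B_2\setminus B_1$ into $\lfloor\Lambda/\ve_0\rfloor+1$ annuli of equal width. One of them carries energy at most $\ve_0$. By (F1) there is therefore a ball $B=B_R$, with $1<R<2$, such that $w\lesssim(1+\Lambda)^\nu$ on $\partial B$. All level sets below are taken in $B$. Let
\[
q(\lambda)=\int_{\{w>\lambda\}}w^p,
\]
and let $z_\lambda$ be the Newtonian potential of $2w^p\mathbf 1_{\{w>\lambda\}}$. For $\lambda\ge e^T$ we have $w<\lambda$ on $\partial B$ and $\lambda^{p-1}\ge A$. The maximum principle then gives
\begin{equation}\label{wz}
w\le\lambda+z_\lambda\quad\text{in }B.
\end{equation}

\textbf{Step 1: a long range of levels with small energy.}
Call $\lambda$ \emph{good} if $\lambda q(\lambda)\le1/J$. Since $\int_0^\infty q(\lambda)\,d\lambda\le\Lambda$, every interval of logarithmic length $T/J=J(1+\Lambda)$ contains a good level. For $j\ge0$, choose a good level $\lambda_j$ with
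\[
(k')^jT\le\ln\lambda_j\le(k')^jT+T/J,
\]
and let $e_j=\int_{\{\lambda_j<w\le\lambda_{j+1}\}}w^{2^*}$. Testing \eqref{sub} with $\vp=(\min(w,\lambda_{j+1})-\lambda_j)_+\in H^1_0(B)$ gives
\[
K_n^{-2}\|\vp\|_{2^*}^2\le(1+o(1))\big(e_j+\lambda_{j+1}q(\lambda_{j+1})\big)\le(1+o(1))(e_j+1/J).
\]
Since $\lambda_j^{2^*}|\{w>\lambda_j\}|\le\lambda_jq(\lambda_j)\le1/J$, we also have $e_j^{1/2^*}\le\|\vp\|_{2^*}+J^{-1/2^*}$.

Thus any finite limit $e$ of a sequence $e_{j_\alpha}$ satisfies $K_n^{-2}e^{2/2^*}\le e$, that is, $e=0$ or $e\ge K_n^{-n}$. Hence there is a sequence $\ve=\ve_\alpha\to0$ of positive numbers such that, for every $j$, either $e_j\le\ve$ or $e_j\ge K_n^{-n}-\ve$. As $\sum_je_j\le\Lambda$, we have $e_j\le\ve$ for some
\[
j\le(K_n^{\,n}+o(1))\Lambda.
\]
We fix this $j$ and let $s=\lambda_j$ and $t=\lambda_{j+1}=s^{k'+o(1)}$.

\textbf{Step 2: decay of the charge.}
Let $s\le\lambda\le t/2$. By \eqref{wz}, $w\le2z_\lambda$ on $\{w>2\lambda\}$. For $\tau>0$, split this set into the parts where $w\le\tau$, where $\tau<w\le t$ and where $w>t$. By \eqref{weak},
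\[
q(2\lambda)\le Cq(\lambda)\big(\tau q(\lambda)\big)^{1/\nu}+\frac\ve\tau+q(t).
\]
If $q(\lambda)>0$, take $\tau=\sqrt\ve/q(\lambda)$. In every case we obtain
\[
q(2\lambda)\le\ve'q(\lambda)+1/t,
\]
where $\ve'\to0$ does not depend on $\lambda$.

Fix $\theta>0$ with $(1+\theta)k<k'$. Let $i=\lfloor\theta\log_2s\rfloor$ and $\delta=2^is\le s^{1+\theta}$. Since $\ve'\to0$, the number $(\ve')^i$ is eventually smaller than any fixed power of $1/s$. Iterating the last inequality gives
\[
q(\delta)\le(\ve')^i+2/t\le3/t\le\tfrac12\delta^{-k}.
\]
Thus \eqref{gap2} holds with $z=z_\delta$. Finally $\ln\delta\ge T$, and
\[
\ln\ln\delta\le j\ln k'+\ln(1+\Lambda)+\Gamma/2+O(1).
\]
This proves \eqref{gap1}.
\end{proof}

\section{Blow-up analysis without an energy bound}\label{blowup}

We prove Theorem \ref{local} by contradiction. Assume that there are $\eta>0$, potentials $a_\alpha\ge1/A$ and solutions $u_\alpha$ such that
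\[
2\Gamma_\alpha:=\ln\ln(3+|u_\alpha(0)|)-(2\gamma_n+\eta)\Lambda_\alpha\to+\infty,\qquad\Lambda_\alpha=\int_{B_2}(u_\alpha)_-^{2^*}.
\]
We omit the index $\alpha$ and pass to subsequences freely. Fix $k>\kappa^2$ with $K_n^{\,n}\ln k\le2\gamma_n+\eta/2$, and then $\beta,\beta'$ with
\begin{equation}\label{exponents}
\kappa<\beta<\beta'<k/\kappa.
\end{equation}
Let $\delta$ and $z$ be given by Proposition \ref{gap} for $w=u_-$, with $\eta/2$ in place of $\eta$. Then $\ln\ln\delta\le\ln\ln(3+|u(0)|)-\Gamma$, so that
\begin{equation}\label{large}
|u(0)|\ge\delta^k.
\end{equation}

\subsection{Choice of a scale}

Let $\rho=\delta^{-1/\nu}$, and define in $B_\rho$
\[
\Psi=u+z+\delta\big(3-|x|^2/\rho^2\big).
\]
By \eqref{gap2} we have $u_-^p+au_-\le\triangle z+2\delta^p$. Since $\delta\rho^{-2}=\delta^p$, it follows that
\[
\Psi\ge\delta\qquad\text{and}\qquad\triangle\Psi\ge u_+^p\quad\text{in }B_\rho.
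\]
Let $m(r)$ be the mean of $\Psi$ on $\partial B_r$, which is nonincreasing in $r$, and let
\[
\Phi(r)=r^{n-2}m(r).
\]
For $r\le\rho/2$ we have
\begin{equation}\label{mass}
\int_{B_r}u_+^p\le\int_{B_r}\triangle\Psi\lesssim r^{n-2}\big(m(r)-m(2r)\big)\le\Phi(r).
\end{equation}
The mean of $\Psi$ on $B_r$ is at least $m(r)$. So \eqref{mass}, (F2) and Jensen's inequality give
\[
m(r)\lesssim\big(r^{-2}m(r)\big)^{1/p}+\delta^{-k}r^{2-n}+\delta.
\]
Since $\delta\le r^{-\nu}$, this implies
\begin{equation}\label{morrey}
\Phi(r)\lesssim r^\nu+\delta^{-k}.
\end{equation}

\begin{lemme}\label{scale}
There exist $c>0$ and radii $r=r_\alpha=o(\rho)$ such that:
\begin{enumerate}
\item[(i)] $\delta^{-\beta'}\le\Phi(r)\le\delta^{-\beta}$ and $\Phi(r)\lesssim r^\nu$;
\item[(ii)] $\Phi(2r)\ge(1+c)\Phi(r)$;
\item[(iii)] $\int_{\cA_R}u_-^{2^*}\to0$ for every $R>1$, where $\cA_R=\{r/R\le|x|\le Rr\}$.
\end{enumerate}
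\end{lemme}

\begin{proof}
The function $\Phi$ is continuous, tends to $0$ at $0$, and satisfies $\Phi(\rho/2)\gtrsim\delta^{-1}$. Hence there is an interval $[r_0,r_*]\subset(0,\rho/2)$ on which $\delta^{-\beta'}\le\Phi\le\delta^{-\beta}$, with $\Phi(r_0)=\delta^{-\beta'}$ and $\Phi(r_*)=\delta^{-\beta}$. By \eqref{morrey} and $\beta'<k$, property (i) holds on this interval. In particular $r_0^\nu\gtrsim\delta^{-\beta'}$. Since $m\ge\delta$, we also have $(r_*/\rho)^{n-2}\le\delta^{1-\beta}\to0$.

Let $r_i=2^ir_0$, and define $I$ by $r_I\le r_*<r_{I+1}$, so that $I\lesssim\ln\delta$. Let $d_i=\ln\big(\Phi(r_{i+1})/\Phi(r_i)\big)$. Since $m$ is nonincreasing,
\[
d_i\le(n-2)\ln2\qquad\text{and}\qquad\sum_{i<I}d_i\ge(\beta'-\beta)\ln\delta-C.
\]
By \eqref{gap1} there are integers $J\to+\infty$ with $J^2(1+\Lambda)=o(\ln\delta)$. Call $i$ \emph{bad} if the energy of $u_-$ in $B_2\cap\{2^{-J}r_i<|x|<2^Jr_i\}$ exceeds $1/J$. There are at most $2J^2\Lambda=o(\ln\delta)$ bad indices. The other indices thus contribute at least $\frac12(\beta'-\beta)\ln\delta$ to the sum. For one of them $d_i$ is bounded below by a positive constant, and we take $r=r_i$.
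\end{proof}

From now on $r$ is this radius, and we write $m=m(r)$ and $\Phi=\Phi(r)$. By (i),
\begin{equation}\label{sizes}
\delta\le m\lesssim r^{-\nu}\lesssim\Phi^{-1}\le\delta^{\beta'}\qquad\text{and}\qquad\delta^{-k}r^{2-n}=o(m).
\end{equation}

\subsection{Pointwise estimates on annuli}

\begin{prop}\label{harnack}
For every $R>1$ there exist $c_R,C_R>0$ such that, for large $\alpha$,
\[
c_R\,m-3\delta\le u\le C_R\,\Phi^{-1}\qquad\text{in }\cA_R.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: the lower bound.}
By (F1), (F2), Lemma \ref{scale}(iii) and $u_-\le\delta+z$, we have $u_-=o(r^{-\nu})$ and $u_-\lesssim m$ in $\cA_{2R}$. Splitting $\triangle z$ into its parts inside and outside $\cA_{2R}$ gives
\[
\sup_{\cA_R}z\lesssim r^2\sup_{\cA_{2R}}u_-^p+\delta^{-k}r^{2-n}=o(m).
\]
For $x\in B_{Rr}$, the mean value inequality on $B(x,2Rr)\supset B_r$ gives $\Psi(x)\ge(2R)^{-n}m$. The lower bound follows since $u\ge\Psi-z-3\delta$.

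\textbf{Step 2: rescaling.}
Assume that $u(x_\alpha)\Phi\to+\infty$ for some $x_\alpha\in\cA_R$. Then $r^\nu u(x_\alpha)\to+\infty$. Let $y_\alpha$ maximise $\big(\frac r{8R}-|y-x_\alpha|\big)^\nu u(y)$ on $B(x_\alpha,\frac r{8R})$, so that $u(y_\alpha)\ge u(x_\alpha)$. Let
\[
\mu=u(y_\alpha)^{-1/\nu},\qquad v(y)=\mu^\nu u(y_\alpha+\mu y).
\]
Then $\mu^\nu=o(\Phi)$, $v(0)=1$, and $-3\delta\mu^\nu\le v\le2^\nu$ on balls that exhaust $\R^n$. Since $\delta\mu^\nu\to0$, (F4) applies to the limit of $v$. After moving $y_\alpha$ by $O(\mu)$ and multiplying $\mu$ by a constant, we may assume that $v\to U_0$ in $C^2_{loc}(\R^n)$.

Let $L=r/(4R\mu)$, $\ve=3\delta\mu^\nu$ and $b(y)=a(y_\alpha+\mu y)$. Then $B(y_\alpha,\mu L)\subset\cA_{2R}$ and $\triangle v=f(v)+\mu^2bv$ in $B_L$. We claim that
\begin{equation}\label{params}
\ve=o(\mu^2),\qquad(\mu^2+\ve^{p-1})L^2\to0,\qquad L^{n-2}\inf_{B_L}(v+\ve)\to+\infty.
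\end{equation}
The first relation holds because $\mu^{\nu-2}=(\mu^\nu)^{1/\kappa}\le\delta^{-\beta/\kappa}=o(\delta^{-1})$. The second quantity is $\lesssim r^2+(r/\rho)^2$. By Step 1, the third is $\gtrsim L^{n-2}\mu^\nu m\gtrsim\Phi\mu^{-\nu}$.

\textbf{Step 3: the auxiliary function.}
For $\lambda\in[\lambda_0/2,2\lambda_0]$ and $y\in\Sigma_\lambda=\{\lambda\le|y|\le L\}$, write $s=\lambda/|y|$ and let
\[
v^\lambda(y)=s^{n-2}v(s^2y),\qquad\vp_\lambda(y)=2\ve\Big(1+s-2s^{n-2}-\frac{|y|^2-\lambda^2}{4L^2}\Big).
\]
The function $v^\lambda$ is comparable to $|y|^{2-n}$, and $\triangle v^\lambda=f(v^\lambda)+\mu^2s^4b(s^2y)v^\lambda$. Direct computations give
\begin{equation}\label{aux}
\begin{gathered}
0\le\vp_\lambda\lesssim\ve(1-s),\qquad\vp_\lambda\ge\ve\ \text{ if }|y|\ge2\lambda,\\
\triangle\vp_\lambda=2(n-3)\ve\lambda|y|^{-3}+n\ve L^{-2}.
\end{gathered}
\end{equation}
Let $W_\lambda=v-v^\lambda+\vp_\lambda$. It vanishes for $|y|=\lambda$, and by \eqref{params} it is positive for $|y|=L$.

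We claim that, for large $\alpha$ and uniformly in $\lambda$,
\begin{equation}\label{claim}
W_\lambda\ge0\ \text{ in }\Sigma_\lambda\quad\Longrightarrow\quad\triangle W_\lambda\ge0\ \text{ in }\Sigma_\lambda.
\end{equation}
Since $b\ge1/A$ and $|\nabla b|\le A\mu$,
\[
b(y)-s^4b(s^2y)\ge\frac{1-s^4}A-A\mu\lambda s^3(1-s^2)\ge\frac{1-s}{2A}.
\]
If $W_\lambda\ge0$, then $v\ge v^\lambda-\vp_\lambda$. Since $f$ is increasing, we obtain
\[
\triangle W_\lambda\ge c\mu^2(1-s)|y|^{2-n}+\triangle\vp_\lambda-C\big(|y|^{-4}+\ve^{p-1}+\mu^2\big)\vp_\lambda.
\]
By \eqref{params} and \eqref{aux}, the term $n\ve L^{-2}$ absorbs $C(\ve^{p-1}+\mu^2)\vp_\lambda$. For $|y|$ larger than a fixed constant, $2(n-3)\ve\lambda|y|^{-3}$ absorbs $C|y|^{-4}\vp_\lambda$. For the remaining $y$ the first term absorbs it, because $\ve=o(\mu^2)$. This proves \eqref{claim}.

\textbf{Step 4: moving the spheres.}
The Kelvin transform of $U_0$ is $U_0^\lambda=(|y|^2/\lambda^2+\lambda^2/\lambda_0^2)^{-\nu}$. For $\lambda\ne\lambda_0$, the function $U_0-U_0^\lambda$ therefore has the sign of $\lambda_0-\lambda$ in $\{|y|>\lambda\}$, and a nonzero normal derivative on $\partial B_\lambda$.

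Let first $\lambda=\lambda_0/2$, and fix $R_1$ large. By $C^1$ convergence, $W_\lambda\ge0$ for $\lambda\le|y|\le R_1$. Since $v\ge-\ve$,
\[
\triangle(v+\vp_\lambda)\ge-\ve^p-A\mu^2\ve+n\ve L^{-2}\ge0.
\]
Moreover $v+\vp_\lambda\ge\big(\frac{3\lambda_0}{4|y|}\big)^{n-2}$ for $|y|=R_1$ and for $|y|=L$. The same inequality thus holds in between, and its right-hand side exceeds $v^\lambda$ because $v\le1+o(1)$ in $B_\lambda$. Hence $W_{\lambda_0/2}\ge0$.

For fixed large $\alpha$, consider the set of $\lambda\in[\lambda_0/2,2\lambda_0]$ such that $W_\lambda\ge0$ in $\Sigma_\lambda$. It is nonempty and closed. For such a $\lambda$, \eqref{claim}, the strong maximum principle and Hopf's lemma show that $W_\lambda>0$ for $\lambda<|y|\le L$, with positive radial derivative on $\partial B_\lambda$. The set is therefore also open, and $W_{2\lambda_0}\ge0$. In the limit we get $U_0\ge U_0^{2\lambda_0}$ for $|y|>2\lambda_0$, a contradiction.
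\end{proof}

\subsection{A sphere on which the solution is controlled}

For a function $\vp$ defined near $\partial B_1$, let $\|\vp\|_*=\max_{\partial B_1}(|\vp|+|\nabla\vp|+|\nabla^2\vp|)$.

\begin{prop}\label{sphere}
Let $\tau\in(0,1)$. Up to a subsequence, there exists $\theta\in(0,1)$ such that, with $\ell=\theta r$, one of the following holds:
\begin{enumerate}
\item[(I)] $\|u(\ell\,\cdot)\|_*\lesssim\delta$;
\item[(II)] there is $m'$ with $0<m'\lesssim m$, $\ \|u(\ell\,\cdot)-m'\|_*\le\tau m'$ and $\ell^\nu m'\le\tau$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{mass}, the nonnegative superharmonic functions $\Psi(r\,\cdot)/m$ are bounded in $L^1_{loc}(\R^n)$. They converge in $L^1_{loc}$ to a superharmonic function $\Psi_\infty\ge0$. Their spherical means are monotone, and thus converge at every radius. By Lemma \ref{scale}(ii),
\begin{equation}\label{notpole}
\Psi_\infty\ \text{ is not a constant multiple of }|y|^{2-n}.
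\end{equation}
In particular $\Psi_\infty>0$. By \eqref{sizes} we may also assume that $r^\nu m\to\zeta\in[0,+\infty)$.

Proposition \ref{harnack}, \eqref{mass} and $\Phi(Rr)\le R^{n-2}\Phi$ show that $\int_{\cA_R}u_+^{2^*}$ is bounded for each $R$. By Lemma \ref{scale}(iii) and (F1), there is a set $\mathcal S$, locally finite in $\R^n\setminus\{0\}$, with two properties. First, $r^\nu u(r\,\cdot)$ is locally bounded outside $\mathcal S\cup\{0\}$. Second,
\begin{equation}\label{atom}
\liminf_{\alpha\to+\infty}\int_{B(ry,rt)}u_+^{2^*}\ge\ve_0\qquad\text{for all }y\in\mathcal S\text{ and }t>0.
\end{equation}
The function $\hat u=u(r\,\cdot)/m$ is bounded in $L^1_{loc}(\R^n)$. Outside $\mathcal S\cup\{0\}$ it solves a linear equation with locally bounded potential. By elliptic estimates it converges in $C^2_{loc}$ there.

If $m\lesssim\delta$, then (I) holds for any $\theta$ such that $\partial B_\theta\cap\mathcal S=\emptyset$. We now assume that $\delta=o(m)$. Since $z(r\,\cdot)/m\to0$ in $L^1_{loc}$, the limit of $\hat u$ is $\Psi_\infty$, and
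\[
\triangle\Psi_\infty=\zeta^{p-1}\Psi_\infty^p\qquad\text{outside }\mathcal S\cup\{0\}.
\]
The right-hand side of \eqref{poho} is nonnegative on balls of radius $O(r)$. Dividing by $r^{n-2}m^2$ and passing to the limit, we get
\begin{equation}\label{sign}
\int_{\partial B(y,t)}\Big(t(\dn\Psi_\infty)^2-\frac t2|\nabla\Psi_\infty|^2+\nu\Psi_\infty\dn\Psi_\infty+t\zeta^{p-1}F(\Psi_\infty)\Big)\ge0
\end{equation}
on every sphere that avoids $\mathcal S\cup\{0\}$. We claim that $\Psi_\infty$ is smooth near $0$.

If $\zeta>0$, then $\Phi$ is comparable to $r^\nu$, so $\mathcal S=\emptyset$ by Proposition \ref{harnack}. The claim follows from \eqref{sign} and from (F4) applied to $\zeta\Psi_\infty$.

If $\zeta=0$, the Riesz representation theorem gives
\[
\Psi_\infty=b+\sum_{y\in\mathcal S\cup\{0\}}b_y|\cdot-y|^{2-n},\qquad b,\,b_y\ge0.
\]
Let $y\in\mathcal S$. By \eqref{atom} and Proposition \ref{harnack}, $\liminf\Phi^{-1}\int_{B(ry,rt)}u_+^p$ has a positive lower bound independent of $t$. Hence $b_y>0$.

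Now let $y$ be any isolated point of $\mathcal S\cup\{0\}$ with $b_y>0$, and write $\Psi_\infty=b_y|\cdot-y|^{2-n}+H$. As $t\to0$, the left-hand side of \eqref{sign} tends to $-2\nu^2|\partial B_1|\,b_yH(y)$. Thus $H(y)=0$. Since all the terms of $H$ are nonnegative, $H\equiv0$.

If $\mathcal S\neq\emptyset$, this shows that $\Psi_\infty$ has a single pole, which is not at $0$. If $\mathcal S=\emptyset$, it shows together with \eqref{notpole} that $b_0=0$. This proves the claim.

Finally let $m'=\Psi_\infty(0)\,m$. For $\theta$ small, and then $\alpha$ large, (II) holds.
\end{proof}

\section{Comparison procedure and proof of Theorems \ref{main} and \ref{twosided}}\label{comparison}

\subsection{End of the proof of Theorem \ref{local}}

We apply Proposition \ref{sphere} with $\tau$ small, depending only on $n$ and $A$. In both cases the small solution $\bu$ associated with $u$ in $D=B_\ell$ exists; in case (I) this is because $\ell^\nu\delta\to0$. We have $|\bu|\lesssim m\lesssim\delta^{\beta'}$. So \eqref{large} shows that $v=u-\bu$ is not identically zero.

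We use Lemma \ref{diff} with $X=x$. Since $a+\frac12x\cdot\nabla a\ge\frac1{2A}$ in $D$, it gives
\begin{equation}\label{key}
\frac1{2A}\int_Dv^2+\int_D\chi N\le\ell\,\max_{\partial D}|\dn v|\int_D|N|.
\end{equation}

\textbf{Case (I).}
By \eqref{small}, $|\chi|\lesssim\delta$ in $D$ and $\ell|\dn v|\lesssim\delta$ on $\partial D$. Let $Q=\int_D|v|^p>0$. By \eqref{three} and \eqref{key},
\[
Q^{2/\nu}\lesssim\int_Dv^2\lesssim\delta Q.
\]
Since $1-2/\nu=1/\kappa$, this gives $Q\gtrsim\delta^{-\kappa}$. On the other hand $\delta^p\ell^n\le\delta r^{n-2}\le\Phi$. So \eqref{mass} and \eqref{gap2} give
\[
Q\lesssim\int_Du_+^p+\delta^{-k}+\delta^p\ell^n\lesssim\Phi\le\delta^{-\beta}.
\]
This contradicts $\beta>\kappa$.

\textbf{Case (II).}
By \eqref{small}, $\|\bu(\ell\,\cdot)-m'\|_{C^1(\overline{B_1})}\le C\tau^{p-1}m'$ for large $\alpha$, with $C=C(n,A)$. Hence
\[
\bu>0\ \text{ and }\ \frac\nu2m'\le\chi\le2\nu m'\ \text{ in }D,\qquad\ell|\dn v|\le C\tau^{p-1}m'\ \text{ on }\partial D.
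\]
Since $s\mapsto s_+^p$ is convex,
\[
N+u_-^p=u_+^p-\bu^p-p\bu^{p-1}(u-\bu)\ge0.
\]
Let $P=\int_D(N+u_-^p)$ and $Q_-=\int_Du_-^p$. Then $\int_D|N|\le P+Q_-$, and \eqref{key} becomes
\[
\frac1{2A}\int_Dv^2+\frac\nu2m'P\le2\nu m'Q_-+C\tau^{p-1}m'(P+Q_-).
\]
For $\tau$ small the term in $P$ is absorbed, and we obtain
\[
\int_Dv^2\lesssim mQ_-.
\]
In particular $Q_->0$.

Since $\bu>0$, the function $u_-$ vanishes on $\partial D$ and satisfies $u_-\le|v|$. Lemma \ref{charge} applied to $u_-$ gives $Q_-^{2/\nu}\lesssim mQ_-$. By \eqref{sizes},
\[
Q_-\gtrsim m^{-\kappa}\gtrsim\delta^{-\kappa\beta'}.
\]
The same lemma and \eqref{gap2} also give
\[
Q_-\le\delta^{-k}+\delta^{p-1}\int_Du_-\le\delta^{-k}+C(\ell/\rho)^2Q_-,
\]
so that $Q_-\lesssim\delta^{-k}$. This contradicts the inequality $\kappa\beta'<k$ in \eqref{exponents}. Theorem \ref{local} is proved, and so is Theorem \ref{main}. \qed

\subsection{Proof of the estimates in Theorem \ref{twosided}}

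Assume that the estimate fails for some $\eta>0$ along a sequence of solutions, and place the origin at a maximum point of $|u|$. In cases (a) and (b) we pass to a conformal chart as before. In case (c) we extend $u$ by zero outside $\Omega$ and let $a=-h$. In all cases $w=|u|$ satisfies \eqref{sub} in $B_2$.

Choose $k$ with $\gamma<K_n^{\,n}\ln k\le\gamma+\eta/2$. Thus $k>\kappa$, and $k>\frac n{n-6}$ in case (b). As in Section \ref{blowup}, Proposition \ref{gap} gives $\delta$ and $z$ with $|u(0)|\ge\delta^k$. Let $\rho=\delta^{-1/\nu}$ and fix a small $\theta>0$.

The interval $[\rho^{1+2\theta},\rho^{1+\theta}]$ contains $\gtrsim\ln\delta$ dyadic radii. Counting as in Lemma \ref{scale}, we find one of them, $r$, such that $\int_{\cA_R}|u|^{2^*}\to0$ for every $R$. In case (c) we may also require that $d(0,\partial\Omega)/r$ tends to $0$ or to $+\infty$. By (F1) and (F2),
\[
|u|\lesssim\delta+\delta^{-k}r^{2-n}\le\delta+\delta^{2+4\theta-k}\lesssim\delta\qquad\text{in }\cA_4.
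\]

We let $D=B_r$, except when $d(0,\partial\Omega)=o(r)$. In that case $r^{-1}\Omega$ converges to a half-space. We then let $D=rD'$, where $D'$ is a smoothly convergent sequence of smooth domains with
\[
B_1\cap r^{-1}\Omega\subset D'\subset B_2\cap r^{-1}\Omega.
\]
Elliptic estimates give $\|u(r\,\cdot)\|_{C^2(\partial D')}\lesssim\delta$. The small solution $\bu$ in $D$ therefore exists and satisfies $|\bu|+r|\nabla\bu|\lesssim\delta$. The function $v=u-\bu$ is not identically zero, and $r|\dn v|\lesssim\delta$ on $\partial D$, except possibly on $\partial\Omega$.

Let $Q=\int_D|v|^p$. We have $|v|\lesssim|u|$ where $|u|>\delta$, and $|v|\lesssim\delta$ elsewhere. By \eqref{gap2} and \eqref{three},
\[
Q\lesssim\delta^{-k}+\delta^{p-1}\int_D|v|\lesssim\delta^{-k}+(r/\rho)^2Q.
\]
Hence $0<Q\lesssim\delta^{-k}$.

Assume first that $a(0)$ has a nonzero limit. In the interior case take $X=x$. In the boundary case take $X=x\pm r\nn_0$, where $\nn_0$ is the normal at the point of $\partial\Omega$ closest to $0$. Choose the sign so that $a(0)\,X\cdot\nn\le0$ on $\partial\Omega\cap\partial D$. This is possible because $x\cdot\nn=o(r)$ there. The contribution of $\partial\Omega$ to \eqref{identity} then has a favourable sign, and \eqref{three} gives
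\[
Q^{2/\nu}\lesssim\int_Dv^2\lesssim\delta Q.
\]
Thus $Q\gtrsim\delta^{-\kappa}$, which contradicts $k>\kappa$.

Assume now that $a(0)\to0$. We are then in case (b), and $|\nabla a(0)|$ is bounded below by a positive constant. Take $X=\nabla a(0)$. Since $\nabla a$ is uniformly continuous, \eqref{identity} and \eqref{three} give $Q^{2/\nu}\lesssim\delta r^{-1}Q$. Therefore
\[
Q\gtrsim\delta^{-\kappa\left(1+\frac{1+2\theta}\nu\right)}.
\]
Since $\kappa(1+1/\nu)=\frac n{n-6}<k$, this is a contradiction for $\theta$ small. \qed

\section{Optimality and proof of Theorem \ref{sharp}}\label{optimal}

We study radial solutions in two settings at once. The first is a hemisphere with a constant $h<c_nS_g$. There we denote by $d\in(0,\frac\pi2]$ the distance to the pole, and let
\[
e^t=\tan\frac d2,\qquad V(t)=(\sin d)^\nu u,\qquad b(t)=\frac{c_nS_g-h}{\cosh^2t}.
\]
The second is the unit ball with a constant $h<0$, where radial nodal solutions go back to Cerami-Solimini-Struwe \cite{CSS}. There we let $e^t=|x|$, $V=|x|^\nu u$ and $b=-he^{2t}$. In both settings
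\begin{equation}\label{ode}
V''=(\nu^2-b)V-f(V)\quad\text{for }t\le0,\qquad0<b,\,b'\lesssim e^{2t}\quad\text{for }t<0.
\end{equation}
We consider the regular solution that takes a large value $\Theta$ at the centre. All constants below are independent of $\Theta$.

\textbf{Step 1: the Pohozaev function.}
Let
\[
E=\tfrac12V'^2-\tfrac12(\nu^2-b)V^2+F(V).
\]
Then $E(-\infty)=0$, $E'=\frac12b'V^2$ and $V^2\lesssim1+E$. By Gronwall's lemma the solution exists up to $t=0$, and
\begin{equation}\label{E}
0<E\lesssim e^{2t},\qquad|V|\lesssim1.
\end{equation}
In particular the zeros of $V$ are simple.

Fix $\eta>0$, and let $T$ be large, depending on $\eta$. In $(-\infty,-T]$ we have $\nu^2-b>5$. The inequality $E>0$ then has two consequences there. First, $|V'|\ge2|V|$ wherever $|V|\le\ve_1$, for a fixed $\ve_1>0$. Second, at a critical point of $V$ we have $|V|^{p-1}>\nu^2-b$, so that $|V|>1$ and $VV''<0$.

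Let $s_1<\dots<s_J$ be the zeros of $V$ in $(-\infty,-T]$, and let $s_0=-\infty$. Each interval $I_j=(s_{j-1},s_j)$ contains exactly one critical point $t_j$. By \eqref{E}, for $T$ large, $V(t_j+\cdot)$ is $C^1$-close on any fixed interval to $\pm V_0$. Here $V_0$ is the positive even homoclinic solution of \eqref{ode} with $b=0$, which corresponds to the standard bubble. Together with the first consequence above, this gives
\begin{equation}\label{peak}
|V(t)|\lesssim e^{-2|t-t_j|}\ \text{ in }I_j,\qquad|\partial B_1|\int_{I_j}|V|^{2^*}\le K_n^{-n}+\eta.
\end{equation}
The same argument, started at any point where $|V|\ge\ve_1$, bounds $\int_{s_J}^{-T}|V|^{2^*}$. The sign of $V$ alternates along the $I_j$, and therefore
\begin{equation}\label{energy}
\int|u|^{2^*}\le(K_n^{-n}+\eta)J+C_\eta,\qquad\int u_-^{2^*}\le(K_n^{-n}+\eta)\frac J2+C_\eta.
\end{equation}

\textbf{Step 2: counting the zeros.}
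The points $t_j$ are at mutual distance at least $1$. By \eqref{peak},
\[
V'(s_j)^2=2E(s_j)=\int_{-\infty}^{s_j}b'V^2\lesssim e^{2t_j}.
\]
We have $|V|''\le\nu^2|V|$ on each nodal interval. For $j<J$ it follows that
\[
|V(t)|\lesssim e^{t_j}e^{\nu|t-s_j|}\qquad\text{in }I_j\cup I_{j+1}.
\]
Since $|V|>1$ at $t_j$ and $t_{j+1}$, both $s_j-t_j$ and $t_{j+1}-s_j$ are at least $|t_j|/\nu-C$. Hence
\[
|t_{j+1}|\le|t_j|/\kappa+2C.
\]
For $T$ large and $J\ge1$ this implies $|t_1|\ge\kappa^{J-1}$. The same differential inequality gives $V\lesssim\Theta e^{\nu t}$ in $I_1$, so that $\nu|t_1|\le\ln\Theta+C$. We conclude that
\begin{equation}\label{count}
J\ln\kappa\le\ln\ln\Theta+C.
\end{equation}

\textbf{Step 3: conclusion.}
We have $J\to+\infty$ as $\Theta\to+\infty$. Otherwise the energy would stay bounded along a sequence, by \eqref{energy}, and this contradicts Theorem \ref{local} at the centre.

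As a function of the radius, the curve $(u,u')$ avoids the origin and always crosses the vertical axis in the same direction. Its total angle is thus continuous in $\Theta$ and unbounded. Hence there is a sequence $\Theta_\alpha\to+\infty$ for which $u'=0$ on the equator in the first setting, or $u=0$ on $\partial B_1$ in the second. In the first setting, even reflection across the equator gives an antipodally invariant solution on the sphere, that is, a solution on the projective space.

Since $\eta$ is arbitrary, \eqref{energy} and \eqref{count} show that both $2\gamma_n\int(u_\alpha)_-^{2^*}$ and $\gamma_n\int|u_\alpha|^{2^*}$ are at most
\[
(1+o(1))\ln\ln\|u_\alpha\|_{L^\infty}.
\]
This proves the optimality of $\gamma_n$ in Theorem \ref{twosided}(a) and (c). With Theorem \ref{main} it gives the limit in Theorem \ref{sharp}. The pointwise bound in that theorem is the inequality $|V|\lesssim1$ of \eqref{E}. \qed

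\end{document}
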